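\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ZP}{\mathbb Z_+}
\newcommand{\re}{\mathrm e}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}[1]{\mathbf 1\{#1\}}

\begin{document}

\title[Slotted random access: stability up to the parking constant]{Slotted random access on rings and lines:\\ stability up to the parking constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability threshold of the standard discrete-time carrier-sense protocol on a ring of $N$ buffered nodes. For every $N\geq3$ and every arrival law with finite mean, the network is ergodic if the arrival rate is below the parking constant of the ring, and transient if it is above. This proves a conjecture of Shneer and Stolyar, who obtained stability for rates below $2/5$. For the same protocol on a multi-hop line of any length with a saturated source, we prove that the queue at the first relay grows linearly and that all later queues converge in law.

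The proof for the ring uses a quadratic Lyapunov function with Bessel coefficients, chosen to cancel the long-range effect of an empty queue. The remaining boundary terms are controlled by a decorrelation inequality for pairs of queues, whose constant does not depend on the arrival law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study a network of queues in which neighbours cannot be served together, and conflicts are resolved by a fresh random order in every time slot. This is the basic slotted model of carrier-sense multiple access (CSMA). If no queue is empty, the set of nodes served in a slot is the final configuration of the discrete parking process, whose density is classical. We show that on a ring this density is exactly the threshold between stability and transience. We also identify the bottleneck of a line along which packets are relayed from a saturated source.

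The network is not monotone. When a queue empties, its neighbours are served more often and the nodes at distance two less often. The saturated network is therefore not a worst case, and its throughput gives no direct bound on the stability region.

The access rule is as follows. Let $S$ be the set of nodes of a graph whose queues are non-empty. Every node draws an independent \textit{timer}, uniform on $[0,1]$. The nodes of $S$ are examined in increasing order of their timers, and a node is selected if none of its neighbours has already been selected. Each selected node transmits one packet. We write $p_i(S)$ for the probability that node $i$ transmits, so that $p_i(S)=0$ for $i\notin S$.

On the ring $\Z_N:=\Z/N\Z$, $N\geq3$, the neighbours of $i$ are $i\pm1$. The queue lengths form a Markov chain $X=(X(t))_{t\in\ZP}$ on $\ZP^N$, where $\ZP:=\{0,1,\dots\}$, given by
\begin{equation}\label{eq:ring}
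X_i(t+1)=X_i(t)-\eta_i(t)+\xi_i(t),\qquad i\in\Z_N .
\end{equation}
Here $\eta_i(t)$ is the indicator that node $i$ transmits in slot $t$, and $\xi_i(t)$ is the number of packets that arrive there. The variables $\xi_i(t)$ are i.i.d.\ with mean $\lambda$; see Assumptions~(T) and~(A) in Section~\ref{subsec:assumptions}.

\subsection{The main results}

The \textit{parking constant} of the ring is
\[
c_N:=p_0(\Z_N)\in[1/3,1/2].
\]
For $N=3,\dots,8$ it equals $1/3$, $1/2$, $2/5$, $4/9$, $3/7$, $13/30$, and it tends to Flory's constant $(1-\re^{-2})/2\approx0.4323$ as $N\to\infty$~\cite{Flory,Page}. We call a Markov chain \textit{ergodic} if it has an invariant distribution to which its law converges in total variation from every starting point.

\begin{thm}\label{thm:ring}
Suppose that $N\geq3$, Assumptions~\textup{(T)} and~\textup{(A)} hold, and $X$ is given by~\eqref{eq:ring}.
\begin{itemize}
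\item[(a)] If $\lambda<c_N$, then $X$ is ergodic, and the time to empty the network has finite mean from every starting point.
\item[(b)] If $\lambda>c_N$, then every state of $X$ is transient.
\end{itemize}
\end{thm}

Part~(a) was conjectured by Shneer and Stolyar~\cite[Sec.~5]{SS18}. Part~(b) is elementary and shows that the constant cannot be improved.

In the \textit{multi-hop line}, the same access rule is used on the path $\{1,\dots,N\}$. Node~$1$ always has a packet to send, and there are no other external arrivals. A packet transmitted by node $i<N$ joins queue $i+1$ at the end of the slot, and a packet transmitted by node $N$ leaves. Thus
\begin{equation}\label{eq:line}
X_i(t+1)=X_i(t)-\eta_i(t)+\eta_{i-1}(t),\qquad 2\leq i\leq N .
\end{equation}

\begin{thm}\label{thm:line}
Suppose that $N\geq3$, Assumption~\textup{(T)} holds, and $X$ is given by~\eqref{eq:line}. There exist $\theta_N\in[1/3,2/5]$ and a probability measure $\pi$ on $\ZP^{N-2}$ such that, for every starting point:
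\begin{itemize}
\item[(a)] $X_2(t)/t\to1-2\theta_N\geq1/5$ a.s.;
\item[(b)] the law of $(X_3(t),\dots,X_N(t))$ converges to $\pi$ in total variation;
\item[(c)] the end-to-end throughput $t^{-1}\sum_{s<t}\eta_N(s)$ converges to $\theta_N$ a.s.
\end{itemize}
\end{thm}

\subsection{Discussion of the main results}

\subsubsection{The ring}
In the interior of the orthant, $X$ is a random walk with drift $\lambda-c_N$ in each coordinate. This drift vanishes at the threshold, while the change of drift on the boundary stays of order one. A proof that works for all $\lambda<c_N$ must therefore control the sign of the boundary contribution.

We do this with a single kernel $(\kappa_n)_{n\in\Z}$ of total mass zero, the same for all $N$ and all arrival laws. For $\lambda\geq1/3$ we show that, while queue $i$ is non-empty, the time average of $\sum_n\kappa_np_{i+n}(S)$ is asymptotically at least a positive multiple of the fraction of time spent on the boundary. Since the kernel annihilates constants, the value of $c_N$ plays no part in this estimate. The only numerical input is a table of twelve coefficients $\kappa_n$, given in Appendix~\ref{app:kernel}.

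\subsubsection{The line}
Node~$2$ receives packets faster than it forwards them, and this is easy to see. The content of Theorem~\ref{thm:line} is that no second bottleneck forms, however long the line is. The proof uses a minimum principle for the service rates in the fluid limit: after an initial period, the smallest rate cannot occur at a backlogged node beyond node~$2$.

\subsection{A heuristic}\label{subsec:heuristic}

The following explains the choice of kernel and is not used in the proofs. For a Lyapunov function $\sum_{i,j}\kappa_{j-i}x_ix_j$, we would like $\sum_n\kappa_np_n(S)\geq0$ whenever $0\in S$. Suppose that the weights $\kappa_n$ are negative and decreasing in modulus for $n\geq2$. Then the least favourable configuration beyond the first empty queue is the alternating one, in which every second node is served with probability one.

Consider a half-line of non-empty queues followed by such an alternating pattern. The deviation of the service profile from Flory's constant has generating function $\re^{-1-z}/(z^2-1)$; see~\eqref{eq:D}. The factor $\re^{-z}$ describes an oscillation that reaches arbitrarily far into the half-line. It is cancelled, together with its mirror image, if $\sum_n\kappa_nz^n$ equals $\re^{z+1/z}$ times a Laurent polynomial.

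Some terms of the wrong sign remain, mainly from blocks of two or four non-empty queues. They are offset by the fact that independent arrivals do not sustain perfect alternation. For $\lambda\geq 1/3$, any given queue is non-empty for at least one sixth of the time during which another given queue is empty (Proposition~\ref{prop:decor}).

\subsection{Related literature}

The closest work is that of Shneer and Stolyar~\cite{SS18}. They proved stability for $\lambda<2/5$, on the ring and on the line with external arrivals at every node. This gives Theorem~\ref{thm:ring}(a) for $N=5$, and they also treated $N=4$. To our knowledge, $2/5$ has remained the best bound for all $N\geq6$. Their later paper~\cite{SS20} concerns a different protocol, in which access probabilities depend on queue lengths. The stability of buffered CSMA networks in continuous time is studied in~\cite{VBLP}.

For the multi-hop line, Shneer and van de Ven~\cite{SV} showed that with three nodes the second queue is unstable and the third is stable. Longer lines, with a general interference range, are discussed as a source of open questions in~\cite{AFSW}. Bottlenecks near the source in related models of mesh networks are studied in~\cite{AST,DBVH}.

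Several of our tools are classical. The description of the parking process by descending runs of timers, used in Lemma~\ref{lem:p}, can be found in~\cite{Gerin}. The selection of quadratic Lyapunov functions through linear inequalities on the faces of the orthant is standard for queueing networks~\cite{KM} and for reflected Brownian motion~\cite{Sar}. Proposition~\ref{prop:decor} rests on Kac's formula for the maximum of a random walk~\cite{Kac,Spitzer}, and Section~\ref{sec:line} uses the fluid limit method of~\cite{RS,Dai}.

\section{Modelling assumptions and preliminary results}

\subsection{Modelling assumptions}\label{subsec:assumptions}

\begin{itemize}
\item[(T)] The timers $U_i(t)$, indexed by all nodes $i$ and slots $t\in\ZP$, are independent and uniform on $[0,1]$. The vector $\eta(t)$ is obtained by applying the access rule to the timers $U(t)$ and the set $S(t)$ of nodes that are non-empty at time $t$.
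\item[(A)] The variables $\xi_i(t)$, $i\in\Z_N$, $t\in\ZP$, are i.i.d., take values in $\ZP$, have mean $\lambda<\infty$, and are independent of the timers.
\end{itemize}

We write $\P_x$ and $\E_x$ when the chain starts at $x$, and set $|x|:=\sum_i|x_i|$. A non-empty node transmits whenever its timer is smaller than those of its neighbours. Hence
\begin{equation}\label{eq:third}
p_i(S)\geq1/3\qquad\text{for all }i\in S.
\end{equation}

\subsection{Transmission probabilities}

A \textit{run} of a set $S\subset\Z$ is a maximal interval contained in $S$. Distinct runs do not interact, so $p_i(S)$ is defined for every $S\subset\Z$ whose runs are finite. We identify a proper subset of $\Z_N$ with its periodic lift to $\Z$, which does not change the probabilities $p_i(S)$.

For $u\in[0,1]$ define
\[
e_k(u):=\sum_{s=0}^k\frac{(-u)^s}{s!}\quad(k\geq0),\qquad e_k(u):=0\quad(k<0),\qquad a_k:=e_k(1).
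\]
Then $e_k'=-e_{k-1}$ and
\begin{equation}\label{eq:order}
0\leq e_1(u)\leq e_3(u)\leq\dots\leq\re^{-u}\leq\dots\leq e_2(u)\leq e_0(u)=1 .
\end{equation}
The numbers $a_0,\dots,a_7$ are $1,\,0,\,\frac12,\,\frac13,\,\frac38,\,\frac{11}{30},\,\frac{53}{144},\,\frac{103}{280}$. In particular, $a_k\geq1/3$ for all $k\in\ZP\setminus\{1\}$.

\begin{lem}\label{lem:p}
Let $S\subset\Z$ have finite runs.
\begin{itemize}
\item[(a)] If $i\in S$ lies in the run $[i-l,i+r]$, then $p_i(S)=q(l,r):=\int_0^1e_l(u)e_r(u)\,\ud u$.
\item[(b)] For $n\in\Z$, let $L,R\in\ZP$ be the largest integers such that $n,\dots,n-L+1$ and $n+1,\dots,n+R$ all belong to $S$. Then
\[
J_n(S):=1-p_n(S)-p_{n+1}(S)=a_La_R .
\]
\end{itemize}
In particular, an end node of a run of length $m$ transmits with probability $1-a_m$, and if $m\geq2$ its neighbour in the run transmits with probability $a_m$.
\end{lem}

\begin{proof}
Condition on $U_i=u$, and let $k\in\{0,\dots,r\}$ be maximal such that $U_i>U_{i+1}>\dots>U_{i+k}$. If $k\geq1$, node $i+k$ is selected, and the nodes $i+k-1,\dots,i+1$ are alternately blocked and selected. Thus $i+1$ is selected before $i$ is examined if and only if $k$ is odd. Since $k\geq s$ with probability $u^s/s!$ for $s\leq r$, the probability that $k$ is even is $e_r(u)$. The left side is conditionally independent of the right side and contributes $e_l(u)$. This proves~(a).

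By~(a) and the convention $e_{-1}=0$,
\[
p_n(S)+p_{n+1}(S)=\int_0^1(e_{L-1}e_R+e_Le_{R-1})\,\ud u=-\int_0^1(e_Le_R)'\,\ud u=1-a_La_R .\qedhere
\]
\end{proof}

\subsection{The Lyapunov kernel}

Define $(\kappa_n)_{n\in\Z}$ by
\begin{equation}\label{eq:kappa}
\begin{split}
\kappa(z)&:=\sum_{n\in\Z}\kappa_nz^n:=\re^{z+1/z}Q(z),\\
Q(z)&:=(2-z-z^{-1})(5-z-z^{-1})+\frac{2-z^5-z^{-5}}{400}.
\end{split}
\end{equation}
The coefficients are real, satisfy $\kappa_{-n}=\kappa_n$, and decay faster than any exponential. Moreover, $\kappa(1)=0$, and $\kappa(z)>0$ at every other point of the unit circle. Set
\[
\kappa_*:=\kappa(-1),\qquad b_n:=\sum_{j\geq1}(-1)^j\kappa_{n+j}\quad(n\in\ZP),
\]
so that $b_{n-1}+b_n=-\kappa_n$ for $n\geq1$, and $\kappa_*=\kappa_0+2b_0$. For $l,r\in\ZP$ define
\begin{equation}\label{eq:G}
G(l,r):=\kappa_*\bigl(q(l,r)-\tfrac12\bigr)+\sum_{n=0}^rb_na_{l+1+n}a_{r-n}+\sum_{n=0}^lb_na_{r+1+n}a_{l-n}.
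\end{equation}
The following deterministic estimate is proved in Appendix~\ref{app:kernel}.

\begin{prop}\label{prop:kernel}
We have $b_n>0$ for all $n\geq1$, and
\begin{equation}\label{eq:key}
G(l,r)+\frac{b_{l+1}+b_{r+1}}{18}>0\qquad\text{for all }l,r\in\ZP .
\end{equation}
\end{prop}

The next lemma relates $G$ to the functional $F(S):=\sum_{n\in\Z}\kappa_np_n(S)$.

\begin{lem}\label{lem:F}
Let $S\subset\Z$ have finite runs, one of which is $[-l,r]$ with $l,r\in\ZP$. Then
\begin{equation}\label{eq:Fid}
F(S)=G(l,r)+\sum_{n>r}b_nJ_n(S)+\sum_{n>l}b_nJ_{-n-1}(S),
\end{equation}
and consequently
\begin{equation}\label{eq:Fineq}
F(S)\geq G(l,r)+\frac13\sum_{n\geq1}b_n\bigl(\1{n\notin S,\ n+2\in S}+\1{-n\notin S,\ -n-2\in S}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $y_n:=p_n(S)-1/2$. Then $F(S)=\sum_n\kappa_ny_n$, because $\kappa(1)=0$, and $y_n+y_{n+1}=-J_n(S)$. Summation by parts gives
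\[
\sum_{n\geq1}\kappa_ny_n=-\sum_{n\geq1}(b_{n-1}+b_n)y_n=b_0y_0+\sum_{n\geq0}b_nJ_n(S).
\]
Adding $\kappa_0y_0$ and the mirror image of this identity, we obtain
\[
F(S)=\kappa_*y_0+\sum_{n\geq0}b_n\bigl(J_n(S)+J_{-n-1}(S)\bigr).
\]
Now~\eqref{eq:Fid} follows from Lemma~\ref{lem:p}.

All terms of the two sums in~\eqref{eq:Fid} are non-negative, by Proposition~\ref{prop:kernel}. Suppose that $n\geq1$, $n\notin S$ and $n+2\in S$. Then $n>r$, and in Lemma~\ref{lem:p}(b) we have $L=0$ and $R\neq1$. Hence $J_n(S)\geq1/3$. The same argument on the left gives~\eqref{eq:Fineq}.
\end{proof}

\section{A drift criterion and a decorrelation inequality}

\subsection{A drift criterion}

We use the following form of the state-dependent Foster criterion; cf.~\cite[Sec.~2.2]{FMM}.

\begin{lem}\label{lem:foster}
Let $Z$ be a Markov chain on $\ZP^d$ such that $0$ is accessible from every state and $\P_0(Z(1)=0)>0$. Suppose that there exist functions $V:\ZP^d\to[0,\infty)$ and $T:\ZP^d\to\N$, a constant $c>0$ and a finite set $B$, such that $\E_xV(Z(T(x)))<\infty$ for all $x$, and
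\[
\E_xV(Z(T(x)))\leq V(x)-cT(x)\qquad\text{for all }x\notin B.
\]
Then $\inf\{t\geq1:Z(t)=0\}$ has finite mean from every starting point, and $Z$ is ergodic.
\end{lem}

\begin{proof}
Let $\tau_0:=0$ and $\tau_{k+1}:=\tau_k+T(Z(\tau_k))$. The process $V(Z(\tau_k))+c\tau_k$, stopped when $Z(\tau_k)\in B$, is a non-negative supermartingale. Let $\sigma_1<\sigma_2<\cdots$ be those times $\tau_k$ at which $Z$ lies in $B$. Then $\E_x\sigma_1<\infty$, and the increments $\sigma_{j+1}-\sigma_j$ have uniformly bounded conditional means. There exist $m\in\N$ and $\eps>0$ with $\P_x(Z(m)=0)\geq\eps$ for all $x\in B$. Since $\sigma_{j+m}\geq\sigma_j+m$, trials started at the times $\sigma_1,\sigma_{1+m},\dots$ give the first claim. The state $0$ is therefore positive recurrent, aperiodic and reached a.s., which implies ergodicity.
\end{proof}

\subsection{A decorrelation inequality}

We first consider a single queue. Let $\zeta(t)$ be i.i.d.\ with the arrival law in~(A), and let $o(t)$ be i.i.d.\ Bernoulli variables with mean $\mu\in(0,1]$, independent of $\zeta$. Define
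\begin{equation}\label{eq:single}
Y(0):=0,\qquad Y(t+1):=(Y(t)-o(t))^++\zeta(t),\qquad u_\mu(n):=\P(Y(n)>0).
\end{equation}

\begin{lem}\label{lem:single}
We have $u_{1/3}(n)\leq3u_1(n)$ for all $n\in\ZP$, and $u_1(n)\to\min\{\lambda,1\}$ as $n\to\infty$. Moreover,
\begin{equation}\label{eq:u1}
u_1(n)=\P\bigl(\zeta(1)+\dots+\zeta(s)\geq s\text{ for some }1\leq s\leq n\bigr).
\end{equation}
\end{lem}

\begin{proof}
The variables $W(n):=(Y(n)-o(n))^+$ satisfy $W(0)=0$ and
\begin{equation}\label{eq:lindley}
W(n)=\bigl(W(n-1)+\zeta(n-1)-o(n)\bigr)^+=W(n-1)+\zeta(n-1)-o(n)\1{Y(n)>0}.
\end{equation}
By the first equality, $W(n)$ has the law of $\max_{0\leq k\leq n}\Sigma_k$, where $\Sigma_k:=\sum_{t=1}^k(\zeta(t-1)-o(t))$. Kac's formula~\cite{Kac,Spitzer} states that, for a random walk with integrable steps, this maximum has mean $\sum_{k=1}^n\E[\Sigma_k^+]/k$. Taking expectations in~\eqref{eq:lindley}, we obtain, for $n\geq1$,
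\[
\mu u_\mu(n)=\lambda-\frac{\E[\Sigma_n^+]}{n}=\frac1n\E\min\Bigl\{\sum_{t=0}^{n-1}\zeta(t),\ \sum_{t=1}^no(t)\Bigr\}.
\]
The right-hand side is largest when $o\equiv1$, which gives the first claim. The second follows from the law of large numbers and bounded convergence. Finally, if $\mu=1$, induction shows that $Y(n)=\max_{1\leq s\leq n}\bigl(\zeta(n-1)+\dots+\zeta(n-s)-s+1\bigr)$, which gives~\eqref{eq:u1}.
\end{proof}

\begin{prop}\label{prop:decor}
Suppose that \textup{(T)} and \textup{(A)} hold with $\lambda\geq1/3$, and that $X$ is given by~\eqref{eq:ring}. For every $\gamma\in(0,1/6)$ there exists $L_\gamma<\infty$ such that, for all distinct $h,g\in\Z_N$, all $x\in\ZP^N$ and all $T\in\N$,
\[
\sum_{t=0}^{T-1}\P_x\bigl(X_h(t)=0,\ X_g(t)>0\bigr)\geq\gamma\sum_{t=0}^{T-1}\P_x(X_h(t)=0)-L_\gamma .
\]
\end{prop}

\begin{proof}
Fix $t\in\N$. For $1\leq s\leq t$, consider the following three events.
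\begin{itemize}
\item $A_s$ is the event that $s$ is the least positive integer with $\xi_g(t-1)+\dots+\xi_g(t-s)\geq s$. By~\eqref{eq:u1}, it has probability $u_1(s)-u_1(s-1)$. At most $s-1$ of these packets can have left by time $t$, so $X_g(t)>0$ on $A_s$.
\item $B_s$ is the event $\{X_h(t-s+1)=0\}$.
\item $C_s$ is the event that the queue~\eqref{eq:single}, started empty at time $t-s+1$ and driven by $\zeta(\tau)=\xi_h(\tau)$ and $o(\tau)=\1{U_h(\tau)<\min\{U_{h-1}(\tau),U_{h+1}(\tau)\}}$, is empty at time $t$. It has probability $1-u_{1/3}(s-1)$. On $B_s$ this queue dominates $X_h$, so $X_h(t)=0$ on $B_s\cap C_s$.
\end{itemize}
The event $B_s$ is determined by the timers in slots up to $t-s$, the arrivals in slots before $t-s$, and $\xi_h(t-s)$. The event $C_s$ is determined by the timers and the arrivals at $h$ in slots $t-s+1,\dots,t-1$. Since $g\neq h$, the events $A_s$, $B_s$, $C_s$ are independent. As $A_1,\dots,A_t$ are disjoint,
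\begin{equation}\label{eq:conv}
\P_x\bigl(X_h(t)=0,\ X_g(t)>0\bigr)\geq\sum_{s=1}^tw_s\,\P_x(X_h(t-s+1)=0),
\end{equation}
where $w_s:=(u_1(s)-u_1(s-1))(1-u_{1/3}(s-1))\geq0$. By Lemma~\ref{lem:single}, and because $v\mapsto(1-3v)^+$ is non-increasing,
\[
1\geq\sum_{s\geq1}w_s\geq\sum_{s\geq1}\bigl(u_1(s)-u_1(s-1)\bigr)\bigl(1-3u_1(s-1)\bigr)^+\geq\int_0^{1/3}(1-3v)\,\ud v=\frac16 .
\]
Choose $L_\gamma\in\N$ with $\sum_{s\leq L_\gamma}w_s\geq\gamma$. Sum~\eqref{eq:conv} over $t<T$, keep the terms with $s\leq L_\gamma$, and use
\[
\sum_{t=s}^{T-1}\P_x(X_h(t-s+1)=0)\geq\sum_{t=0}^{T-1}\P_x(X_h(t)=0)-s .\qedhere
\]
\end{proof}

\section{Stability on the ring: the proof of Theorem~\ref{thm:ring}}

The factor $1/3$ in Lemma~\ref{lem:F} and the constant $1/6$ in Proposition~\ref{prop:decor} together supply the factor $1/18$ in~\eqref{eq:key}. This yields the following drift condition.

\begin{prop}\label{prop:drift}
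Suppose that \textup{(T)} and \textup{(A)} hold with $\lambda<c_N$. There exist a symmetric positive definite $N\times N$ matrix $A$ and $T\in\N$ such that, for all $x\in\ZP^N$ and $i\in\Z_N$,
\begin{equation}\label{eq:drift}
\E_x\bigl[(A(X(T)-x))_i\bigr]\leq-1\qquad\text{whenever }x_i\geq T .
\end{equation}
\end{prop}

\begin{proof}
If $x_i\geq T$, then $i\in S(t)$ for all $t<T$. For $\lambda<1/3$, the claim therefore follows from~\eqref{eq:third}, with $A$ the identity matrix and $T$ large. Assume from now on that $\lambda\geq1/3$.

There are finitely many pairs $(l,r)$ with $l+r\leq N-2$. By Proposition~\ref{prop:kernel}, we can choose $\gamma\in(0,1/6)$ and $\delta>0$ such that
\begin{equation}\label{eq:delta}
G(l,r)+\frac\gamma3(b_{l+1}+b_{r+1})\geq\delta\qquad\text{whenever }l+r\leq N-2 .
\end{equation}
Define the symmetric circulant matrix
\[
A_{ij}:=\frac\delta N+\sum_{n\equiv j-i\ (\mathrm{mod}\ N)}\kappa_n .
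\]
Its eigenvalues are $\delta$ and the numbers $\kappa(\omega)$, where $\omega^N=1$ and $\omega\neq1$. Hence $A$ is positive definite. By rotation invariance, it suffices to prove~\eqref{eq:drift} for $i=0$.

Let $x_0\geq T$ and $t<T$, and write $H_t:=\{S(t)\neq\Z_N\}$. Off $H_t$, the profile $p(S(t))$ is constant, so that $F(S(t))=\sum_n\kappa_nc_N=0$. On $H_t$, let $[-l_t,r_t]$ be the run of the lift of $S(t)$ that contains $0$; then $l_t+r_t\leq N-2$. Apply~\eqref{eq:Fineq}, keeping the terms with $n<N$. Then apply Proposition~\ref{prop:decor} to the pairs $(h,g)=(n,n+2)$ and $(-n,-n-2)$, whose entries are distinct modulo $N$. With $C:=L_\gamma\sum_{n=1}^{N-1}b_n$, we obtain
\begin{align*}
\sum_{t<T}\E_xF(S(t))
&\geq\sum_{t<T}\E_x\Bigl[G(l_t,r_t)+\frac\gamma3\sum_{n=1}^{N-1}b_n\bigl(\1{n\notin S(t)}+\1{-n\notin S(t)}\bigr);\,H_t\Bigr]-C\\
&\geq\delta\sum_{t<T}\P_x(H_t)-C .
\end{align*}
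The second inequality follows from~\eqref{eq:delta}, since $r_t+1\notin S(t)$ and $-l_t-1\notin S(t)$.

For every $S\subset\Z_N$, the identity $\kappa(1)=0$ gives
\[
\sum_{j\in\Z_N}A_{0j}(\lambda-p_j(S))=-F(S)+\delta\Bigl(\lambda-\frac1N\sum_{j\in\Z_N}p_j(S)\Bigr)\leq-F(S)-\delta(c_N-\lambda)+\delta\1{S\neq\Z_N}.
\]
Take $S=S(t)$, sum over $t<T$ and take expectations. By~\eqref{eq:ring} and the previous estimate,
\[
\E_x\bigl[(A(X(T)-x))_0\bigr]\leq C-\delta(c_N-\lambda)T .
\]
The constant $C$ depends on neither $x$ nor $T$, so~\eqref{eq:drift} holds for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
\underline{(a) Ergodicity for $\lambda<c_N$.} Since $\lambda<1$, a slot has no arrivals with positive probability. A non-empty network transmits at least one packet in each slot. Hence $0$ is accessible from every state and $\P_0(X(1)=0)>0$.

Take $A$ and $T$ from Proposition~\ref{prop:drift}, and consider the norm $V(x):=\langle x,Ax\rangle^{1/2}$. For $x\neq0$, concavity of the square root and the triangle and Cauchy--Schwarz inequalities give
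\begin{equation}\label{eq:V}
V(x+y)-V(x)\leq\frac{\langle x,Ay\rangle}{V(x)}+\min\Bigl\{\frac{V(y)^2}{2V(x)},\,2V(y)\Bigr\}.
\end{equation}
Let $y=X(T)-x$. Then $|y|\leq NT+\sum_{t<T}|\xi(t)|$, and this bound is integrable and does not depend on $x$. By dominated convergence, the expectation of the minimum in~\eqref{eq:V} tends to zero as $|x|\to\infty$. By~\eqref{eq:drift}, we have $\E_x\langle x,Ay\rangle\leq-|x|+C'$ for a constant $C'$, because the coordinates with $x_i<T$ make a bounded contribution. Since $V(x)$ is comparable to $|x|$,
\[
\limsup_{|x|\to\infty}\bigl(\E_xV(X(T))-V(x)\bigr)<0 .
\]
Lemma~\ref{lem:foster}, with the constant function $T$, proves~(a).

\smallskip
\noindent\underline{(b) Transience for $\lambda>c_N$.} Until a queue empties, $X$ is a random walk with positive drift in every coordinate. By the strong law of large numbers, there exists $M$ such that, if $\min_ix_i\geq M$, then with positive $\P_x$-probability no queue ever empties and $|X(t)|\to\infty$.

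The set $\{x:\min_ix_i\geq M\}$ is accessible from every state. Indeed, let every node receive a packet in every slot, and let the order of the timers cycle through the $N$ rotations of a fixed order. After the first slot all queues are non-empty, and each node transmits at most $N/2$ times in any $N$ consecutive slots. Any finite stretch of this scenario has positive probability. Hence $|X(t)|\to\infty$ with positive probability from every state, and no state is recurrent.
\end{proof}

\section{The multi-hop line: the proof of Theorem~\ref{thm:line}}\label{sec:line}

\subsection{Linear inequalities}

\begin{lem}\label{lem:linear}
Let $N\geq3$ and $S\subset\{1,\dots,N\}$, and write $p_j=p_j(S)$.
\begin{itemize}
\item[(a)] If $j\in S$, then $7p_j\geq2+p_{j-2}+p_{j+2}$.
\item[(b)] If $1,2\in S$, then $p_1\geq1/2$ and $4p_2+p_3\leq2-\frac1{30}\1{3,4\in S}$.
\item[(c)] If $N-1\in S$, then $4p_{N-1}+p_N\geq2$.
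\item[(d)] If $N\in S$, then $p_N-p_{N-1}\geq\frac14\1{N-2\in S}$.
\end{itemize}
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:p} and~\eqref{eq:order} throughout. In particular, a node of $S$ that is not an end of its run transmits with probability at most $q(2,2)=7/15$.

For~(a), let $[j-l,j+r]$ be the run of $j$. By symmetry we may assume that $l\leq r$. The following table covers all cases.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c}
\text{case}&\text{lower bound on }p_j&\text{upper bound on }p_{j-2}+p_{j+2}\\ \hline
l=0,\ r\neq1&5/8&1+1\\
l=0,\ r=1&1/2&1+0\\
l=1,\ r=1&1/3&0+0\\
l=1,\ r=2&3/8&0+5/8\\
l=1,\ r\geq3&11/30&0+7/15\\
l=2,\ r=2&7/15&19/30+19/30\\
l=2,\ r\geq3&q(2,3)=4/9&19/30+7/15\\
l\geq3&q(3,3)=179/420&7/15+7/15
\end{array}
\]
In each row the inequality in~(a) holds.

For~(b), let $m\geq2$ be the length of the run of node~$1$, so that $p_1=1-a_m\geq1/2$. The pair $(p_2,p_3)$ equals $(1/2,0)$ if $m=2$ and $(1/3,2/3)$ if $m=3$. If $m\geq4$, then $4p_2+p_3\leq3/2+7/15=2-1/30$.

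For~(c), if $N\notin S$ then $p_{N-1}\geq1/2$. If $N\in S$, then $p_{N-1}+p_N=1$ and $p_{N-1}\geq1/3$.

For~(d), let $m$ be the length of the run of node $N$. Then $p_N-p_{N-1}=1-2a_m$. This is at least $1/4$ unless $m=2$, in which case it vanishes and $N-2\notin S$.
\end{proof}

\subsection{The downstream queues}

Let $Z=(Z_3,\dots,Z_N)$ be the Markov chain obtained from~\eqref{eq:line} by treating both node~$1$ and node~$2$ as permanently non-empty.

\begin{prop}\label{prop:down}
Under \textup{(T)}, the chain $Z$ is ergodic for every $N\geq3$, and its return time to $0$ has finite mean.
\end{prop}

\begin{proof}
In a slot in which node~$1$ has the smallest timer, node~$2$ is blocked, and if $Z\neq0$ then some downstream packet advances. Hence $0$ is accessible from every state and $\P_0(Z(1)=0)>0$.

\smallskip
\noindent\underline{Fluid limits.} Take starting points $z^k$ with $|z^k|\to\infty$. Rescale time and space by $|z^k|$, both for $Z$ and for the occupation times of the finitely many possible values of $S(\cdot)$. These processes have bounded increments, so they are tight and their weak limits are Lipschitz. The martingales $\sum_{s<t}(\eta_j(s)-p_j(S(s)))$ vanish in the limit.

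Let $y$ be a limit of the rescaled chain, so that $|y(0)|=1$, and let $\nu_t(S)$ be the derivative of the limiting occupation time of $S$. Almost surely, the following hold for almost every $t$. First, $\nu_t$ is a probability measure on the sets $S$ that contain $\{1,2\}\cup\{j:y_j(t)>0\}$. Second, with $\bar p_j:=\sum_S\nu_t(S)p_j(S)$,
\begin{equation}\label{eq:fluid}
y_j'(t)=\bar p_{j-1}-\bar p_j,\qquad\text{and}\qquad\bar p_j=\bar p_{j-1}\ \text{ if }y_j(t)=0\qquad(3\leq j\leq N).
\end{equation}
The last assertion holds because a non-negative function has derivative zero at any zero where it is differentiable. Third, if $N\geq4$, then
\begin{equation}\label{eq:34}
\nu_t(3,4\in S)\geq1/27 .
\end{equation}
Indeed, by~\eqref{eq:third}, from any state there is probability at least $1/27$ that node~$2$ transmits in the next two slots and node~$3$ in the third. This leaves queues $3$ and $4$ non-empty. The law of large numbers for bounded martingale differences, applied along each residue class modulo $3$, gives~\eqref{eq:34}.

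\smallskip
\noindent\underline{The last queue.} By~\eqref{eq:third}, \eqref{eq:fluid} and induction on $j$, we have $\bar p_j\geq1/3$ for all $1\leq j\leq N$. In particular, $\nu_t(N-2\in S)\geq1/3$. Lemma~\ref{lem:linear}(d) now gives $y_N'(t)\leq-1/12$ when $y_N(t)>0$. Hence $y_N(t)=0$ for all $t\geq12$.

\smallskip
\noindent\underline{The minimum principle.} Let $N\geq4$, let $t>12$ be a time at which the three properties above hold, and put $m:=\min_{2\leq j\leq N}\bar p_j$ and $\eps:=1/810$. Lemma~\ref{lem:linear}(b) and~\eqref{eq:34} give $5m\leq2-\eps$ and $\bar p_1\geq m$.

Suppose that $y_j(t)>0$, so that $3\leq j\leq N-1$. If $j\leq N-2$, then Lemma~\ref{lem:linear}(a) gives $7\bar p_j\geq2+2m\geq7m+\eps$. If $j=N-1$, then $\bar p_N=\bar p_{N-1}$ by~\eqref{eq:fluid}, and Lemma~\ref{lem:linear}(c) gives $5\bar p_j\geq2\geq5m+\eps$. Thus
\[
\bar p_j\geq m+\eps/7\qquad\text{whenever }y_j(t)>0 .
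\]
By~\eqref{eq:fluid}, each $\bar p_i$ with $i\geq2$ equals either $\bar p_2$ or $\bar p_j$ for some $j$ with $y_j(t)>0$. It follows that $m=\bar p_2$. The function $W:=\sum_{i=3}^N(y_3+\dots+y_i)$ therefore satisfies
\[
W'(t)=\sum_{i=3}^N(\bar p_2-\bar p_i)\leq-\eps/7\qquad\text{if }y(t)\neq0 .
\]

\smallskip
\noindent\underline{Conclusion.} For every $N\geq3$ we have found a deterministic $T_0$ such that $y(T_0)=0$ a.s., for every limit $y$. By bounded convergence, $\E_z|Z(\lceil T_0|z|\rceil)|/|z|\to0$ as $|z|\to\infty$. Apply Lemma~\ref{lem:foster} with $V(z)=|z|$ and $T(z)=\max\{1,\lceil T_0|z|\rceil\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Exactly one of the nodes $1$ and $2$ transmits in each slot, so
\begin{equation}\label{eq:X2}
X_2(t)=X_2(0)+t-2\sum_{s<t}\eta_2(s).
\end{equation}
By Lemma~\ref{lem:p}, we always have $p_2(S(t))\leq1/2$, and $p_2(S(t))\leq3/8$ if $3\in S(t)$. Hence $p_2(S(t))\leq1/2-\eta_2(t-1)/8$ for $t\geq1$. The martingale law of large numbers gives $\limsup_{t\to\infty}t^{-1}\sum_{s<t}\eta_2(s)\leq4/9$ a.s. By~\eqref{eq:X2}, $X_2(t)\to\infty$ a.s.

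For $s\in\N$, start the chain $Z$ at time $s$ from $(X_3(s),\dots,X_N(s))$, using the same timers as $X$. The two processes agree from time $s$ onwards on the event $\{X_2(t)>0\text{ for all }t\geq s\}$, whose probability tends to one as $s\to\infty$. Proposition~\ref{prop:down} now gives~(b), with $\pi$ the invariant distribution of $Z$.

The same coupling, the ergodic theorem and the martingale law of large numbers show that $t^{-1}\sum_{s<t}\eta_j(s)$ converges a.s.\ to the stationary mean of $p_j(S)$ for the chain $Z$. Since $Z$ returns to $0$ infinitely often, these limits have a common value $\theta_N$ for $j=2,\dots,N$. We have $\theta_N\geq1/3$ by~\eqref{eq:third}, and $5\theta_N\leq2$ by Lemma~\ref{lem:linear}(b). This proves~(c), and~(a) follows from~\eqref{eq:X2}.
\end{proof}

\subsection{Concluding remarks}

Theorem~\ref{thm:ring} does not cover the critical rate $\lambda=c_N$, at which the drift in Proposition~\ref{prop:drift} vanishes. Two further questions from~\cite[Sec.~5]{SS18} are also not settled here: the threshold for a ring on which packets are relayed between nodes, and the exact threshold for a line with external arrivals at every node. Both of our theorems concern nearest-neighbour interference, on which the product formula in Lemma~\ref{lem:p}(b) depends.

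\appendix

\section{Estimates for the kernel: the proof of Proposition~\ref{prop:kernel}}\label{app:kernel}

\subsection{The coefficients}

The coefficient of $z^n$ in $\re^{z+1/z}$ is
\[
I_n:=\sum_{k\geq0}\frac1{k!\,(k+|n|)!},
\]
the value at $2$ of the modified Bessel function of order $n$. Termwise comparison gives $I_n\geq1/n!$ and $I_{n+1}\leq I_n/(n+1)$ for $n\geq0$. By~\eqref{eq:kappa},
\begin{equation}\label{eq:kn}
\kappa_n=I_{n-2}-7I_{n-1}+\Bigl(12+\frac1{200}\Bigr)I_n-7I_{n+1}+I_{n+2}-\frac{I_{n+5}}{400}-\frac{I_{n-5}}{400}.
\end{equation}
Summing the series gives the following values, each with error less than $10^{-6}$.
\begin{equation}\label{eq:table}
\begin{array}{c|rrrrrr}
n&0&1&2&3&4&5\\ \hline
\kappa_n&6.475353&0.119105&-2.023030&-1.025056&-0.262391&-0.041078\\[6pt]
n&6&7&8&9&10&11\\ \hline
\kappa_n&-0.004362&-0.000592&-0.000193&-0.000062&-0.000015&-0.000003
\end{array}
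\end{equation}
For $n\geq11$, the first six terms in~\eqref{eq:kn} alternate in sign and decrease in modulus. Their sum thus lies between $0$ and $I_{n-2}$, and $I_{n-2}\leq I_{n-5}/504$. Hence $I_{n-5}/2000\leq-\kappa_n\leq I_{n-5}/400$. Since $I_{n-4}\leq I_{n-5}/7$, we obtain
\begin{equation}\label{eq:tail}
|\kappa_n|-|\kappa_{n+1}|\geq I_{n-5}\Bigl(\frac1{2000}-\frac1{2800}\Bigr)\geq\frac1{7000\,(n-5)!}\qquad(n\geq11).
\end{equation}
Together with~\eqref{eq:table}, this shows that $(-\kappa_n)_{n\geq2}$ is positive and strictly decreasing. Therefore
\begin{equation}\label{eq:bpos}
b_n\geq|\kappa_{n+1}|-|\kappa_{n+2}|>0\qquad(n\geq1),
\end{equation}
which is the first assertion of the proposition. As $\kappa(1)=0$, we also have
\begin{equation}\label{eq:l1}
\sum_{n\in\Z}|\kappa_n|=2(\kappa_0+2\kappa_1)<13.5 .
\end{equation}
The identities $\kappa_*=28.01\,\re^{-2}$, $b_0=(\kappa_*-\kappa_0)/2$ and $b_n=-\kappa_n-b_{n-1}$ give, with errors less than $10^{-5}$,
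\begin{equation}\label{eq:btable}
\begin{array}{cccccc}
\kappa_*&b_0&b_1&b_2&b_3&b_4\\ \hline
3.79074&-1.34231&1.22320&0.79983&0.22523&0.03716
\end{array}
\end{equation}

\subsection{Separating the two ends of a run}

For $l,r\in\ZP$, let
\[
S^{l,r}:=\{\dots,-l-4,-l-2\}\cup\{-l,\dots,r\}\cup\{r+2,r+4,\dots\}.
\]
Both sums in~\eqref{eq:Fid} vanish for this set, so $G(l,r)=F(S^{l,r})$. (The proof of~\eqref{eq:Fid} did not use Proposition~\ref{prop:kernel}.) For $k\in\Z$ define
\[
\chi_k:=\1{k\in\{-2,-4,\dots\}},\qquad\rho_k(u):=e_k(u)-\re^{-u},\qquad d_k:=\chi_k+\int_0^1\re^{-u}\rho_k(u)\,\ud u .
\]
By Lemma~\ref{lem:p}(a), for every $n\in\Z$,
\begin{align*}
p_n(S^{l,r})&=\int_0^1e_{l+n}e_{r-n}\,\ud u+\chi_{l+n}+\chi_{r-n}\\
&=\frac{1-\re^{-2}}2+d_{l+n}+d_{r-n}+\int_0^1\rho_{l+n}\rho_{r-n}\,\ud u .
\end{align*}
The kernel is symmetric and has total mass zero, so
\begin{equation}\label{eq:split}
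G(l,r)=f_l+f_r+H(l,r),
\end{equation}
where
\[
f_r:=\sum_{n\in\Z}\kappa_nd_{r-n},\qquad H(l,r):=\sum_{n\in\Z}\kappa_n\int_0^1\rho_{l+n}\rho_{r-n}\,\ud u .
\]

We compute $f_r$ exactly. The difference $\rho_k-\rho_{k-1}$ equals $(-u)^k/k!$ for $k\geq0$ and vanishes for $k<0$. Hence $\sum_k\rho_k(u)z^k=-\re^{-uz}/(z-1)$ for $|z|>1$, and
\begin{equation}\label{eq:D}
\sum_{k\in\Z}d_kz^k=\frac1{z^2-1}-\frac{1-\re^{-1-z}}{(z+1)(z-1)}=\frac{\re^{-1-z}}{z^2-1}.
\end{equation}
Multiplying by $\kappa(z)$, we see that $\re f_r$ is the coefficient of $z^r$ in
\[
\frac{Q(z)\,\re^{1/z}}{z^2-1}=Q(z)\Bigl(z^{-2}+z^{-3}+\tfrac32z^{-4}+\tfrac76z^{-5}+\cdots\Bigr).
\]
The only terms of $Q$ of degree at least two are $z^2$ and $-z^5/400$. Thus
\begin{equation}\label{eq:f}
\re f_0=1-\frac7{2400},\qquad\re f_1=-\frac3{800},\qquad\re f_2=\re f_3=-\frac1{400},\qquad f_r=0\quad(r\geq4).
\end{equation}

To bound $H$, put $\phi_k:=1/(k+1)!$ for $k\geq-1$ and $\phi_k:=1$ for $k<-1$. Then $|\rho_k(u)|\leq\phi_ku^{k+1}$ for all $k\in\Z$ and $u\in(0,1]$; for $k\geq0$ this is Taylor's theorem. The sequence $\phi$ is log-concave. So, with $s=l+r$, we have $\phi_{l+n}\phi_{r-n}\leq\phi_{\lfloor s/2\rfloor}\phi_{\lceil s/2\rceil}$ for all $n$. By~\eqref{eq:l1},
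\begin{equation}\label{eq:H}
|H(l,r)|\leq\beta_{l+r},\qquad\text{where }\beta_s:=\frac{13.5}{s+3}\,\phi_{\lfloor s/2\rfloor}\phi_{\lceil s/2\rceil}.
\end{equation}
The sequence $(\beta_s)_{s\geq0}$ is decreasing, and
\[
\beta_3<0.19,\qquad\beta_5<0.0118,\qquad\beta_6<0.0027,\qquad\beta_7<0.0005 .
\]

\subsection{Proof of~\eqref{eq:key}}

By symmetry, assume that $l\leq r$. Set $M_r:=f_r+b_{r+1}/18$. By~\eqref{eq:split} and~\eqref{eq:H}, inequality~\eqref{eq:key} holds whenever
\begin{equation}\label{eq:suff}
M_l+M_r>\beta_{l+r}.
\end{equation}
From~\eqref{eq:btable} and~\eqref{eq:f},
\[
M_0>0.43,\qquad M_1>0.043,\qquad M_2>0.0115,\qquad M_3>0.0011,
\]
and $M_r=b_{r+1}/18>0$ for $r\geq4$. This proves~\eqref{eq:suff} in the following cases:
\[
l=0,\ r\geq3;\qquad l=1,\ r\geq4;\qquad l=2,\ r\geq3;\qquad l=3,\ r\geq4 .
\]

For $l\geq4$, it suffices to show that
\[
b_{l+1}>18\beta_{2l}=\frac{243}{(2l+3)\,((l+1)!)^2}.
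\]
By~\eqref{eq:bpos} and~\eqref{eq:table}, we have $b_5>3\cdot10^{-3}>18\beta_8$ and $b_6>3\cdot10^{-4}>18\beta_{10}$, while $b_7$, $b_8$ and $b_9$ all exceed $10^{-5}>18\beta_{12}$. For $l\geq9$, \eqref{eq:tail} and~\eqref{eq:bpos} give $b_{l+1}\geq1/(7000\,(l-3)!)$. This exceeds $18\beta_{2l}$, because $(l+1)!\geq10!>7000\cdot243$.

Eight pairs remain. We evaluate them directly from~\eqref{eq:G} and~\eqref{eq:btable}, with errors less than $10^{-4}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|r|c}
(l,r)&G(l,r)&\text{value}&(b_{l+1}+b_{r+1})/18\\ \hline
(0,0)&\frac12\kappa_*&1.8954&0.1359\\
(0,1)&\frac12(b_0+b_1)&-0.0596&0.1124\\
(0,2)&\frac16\kappa_*+\frac13(b_0+b_2)&0.4510&0.0805\\
(1,1)&-\frac16\kappa_*+\frac23b_1&0.1837&0.0889\\
(1,2)&-\frac18\kappa_*+\frac14b_0+\frac38(b_1+b_2)&-0.0508&0.0569\\
(1,3)&-\frac2{15}\kappa_*+\frac16(b_0+b_1)+\frac{11}{30}(b_1+b_3)&0.0058&0.0465\\
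(2,2)&-\frac1{30}\kappa_*+\frac13b_0+\frac{11}{15}b_2&0.0127&0.0250\\
(3,3)&-\frac{31}{420}\kappa_*+\frac14b_0+\frac{11}{30}b_1+\frac{103}{140}b_3&-0.0012&0.0041
\end{array}
\]
In each row, the sum of the last two entries exceeds $0.002$. This proves~\eqref{eq:key} and completes the proof of Proposition~\ref{prop:kernel}. \qed

\begin{thebibliography}{99}

\bibitem{AFSW}
I.~Adan, S.~Foss, S.~Shneer, and G.~Weiss, \emph{Local stability in a transient Markov chain}, Statist. Probab. Lett. \textbf{165} (2020); arXiv:1511.06094.

\bibitem{AST}
A.~Aziz, D.~Starobinski, and P.~Thiran, \emph{Understanding and tackling the root causes of instability in wireless mesh networks}, IEEE/ACM Trans. Netw. \textbf{19} (2011), 1178--1193.

\bibitem{Dai}
J.~G. Dai, \emph{On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models}, Ann. Appl. Probab. \textbf{5} (1995), 49--77.

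\bibitem{DBVH}
D.~Denteneer, S.~Borst, P.~van~de Ven, and G.~Hiertz, \emph{IEEE 802.11s and the philosophers' problem}, Statist. Neerlandica \textbf{62} (2008), 283--298.

\bibitem{FMM}
G.~Fayolle, V.~A. Malyshev, and M.~V. Menshikov, \emph{Topics in the constructive theory of countable Markov chains}, Cambridge University Press, 1995.

\bibitem{Flory}
P.~J. Flory, \emph{Intramolecular reaction between neighboring substituents of vinyl polymers}, J. Amer. Chem. Soc. \textbf{61} (1939), 1518--1521.

\bibitem{Gerin}
L.~Gerin, \emph{The Page--R\'enyi parking process}, Electron. J. Combin. \textbf{22} (2015), no.~4, Paper 4.4.

\bibitem{Kac}
M.~Kac, \emph{Toeplitz matrices, translation kernels and a related problem in probability theory}, Duke Math. J. \textbf{21} (1954), 501--509.

\bibitem{KM}
P.~R. Kumar and S.~P. Meyn, \emph{Stability of queueing networks and scheduling policies}, IEEE Trans. Automat. Control \textbf{40} (1995), 251--260.

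\bibitem{Page}
E.~S. Page, \emph{The distribution of vacancies on a line}, J. Roy. Statist. Soc. Ser. B \textbf{21} (1959), 364--374.

\bibitem{RS}
A.~N. Rybko and A.~L. Stolyar, \emph{Ergodicity of stochastic processes describing the operation of open queueing networks}, Probl. Inf. Transm. \textbf{28} (1992), 199--220.

\bibitem{Sar}
A.~Sarantsev, \emph{Reflected Brownian motion in a convex polyhedral cone: tail estimates for the stationary distribution}, J. Theoret. Probab. \textbf{30} (2017), 1200--1223.

\bibitem{SS18}
S.~Shneer and A.~Stolyar, \emph{Stability conditions for a discrete-time decentralised medium access algorithm}, Ann. Appl. Probab. \textbf{28} (2018), 3600--3628; arXiv:1707.01548.

\bibitem{SS20}
S.~Shneer and A.~Stolyar, \emph{Stability conditions for a decentralised medium access algorithm: single- and multi-hop networks}, Queueing Syst. \textbf{94} (2020), 109--128; arXiv:1810.08711.

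\bibitem{SV}
S.~Shneer and P.~M. van~de Ven, \emph{Stability and instability of individual nodes in multi-hop wireless CSMA/CA networks}, ACM SIGMETRICS Perform. Eval. Rev. \textbf{43} (2015), no.~2, 19--21.

\bibitem{Spitzer}
F.~Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

\bibitem{VBLP}
P.~M. van~de Ven, S.~C. Borst, J.~S.~H. van Leeuwaarden, and A.~Prouti\`ere, \emph{Insensitivity and stability of random-access networks}, Perform. Eval. \textbf{67} (2010), 1230--1242.

\end{thebibliography}

\end{document}
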